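\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\tfss}{\mathring{L}}
\newcommand{\defn}[1]{{\boldmath\bfseries#1}}

\begin{document}

\title[Critical points of the renormalized area]{Critical points of the renormalized area of minimal submanifolds of hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexakis and Mazzeo proved a rigidity theorem for critical points of the renormalized area of minimal surfaces in $\bH^3$. We determine the dimensions and codimensions in which this rigidity holds. For every even $k$ and every $n>k$ with $(k,n)\neq(2,3)$, we construct an embedded critical $k$-dimensional minimal submanifold of $\bH^n$ which has connected boundary and is not totally geodesic. In particular, every $(2,q)$ torus link with $q\geq3$ bounds a critical surface in $\bH^4$. We also prove that critical disks are totally geodesic in every codimension, thereby strengthening results of Gursky--Nguyen--Tyrrell.
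\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A minimal submanifold $Y^k$ of hyperbolic space $\bH^n$ which extends smoothly to the sphere at infinity has infinite area. Graham and Witten~\cite{GW} extracted a finite part $\mA(Y)$, the renormalized area, which does not depend on any choices when $k$ is even. It is a M\"obius invariant functional of $Y$, and it is natural to ask for its critical points.

Near infinity, $Y$ is the graph over its boundary $\Sigma$ of a normal field
\[
 U_r=U_2r^2+U_4r^4+\dotsb+U_kr^k+U_{k+1}r^{k+1}+\dotsb ,
\]
where $r$ is a geodesic defining function; see Subsection~\ref{subsec:asymptotics}. The coefficients up to $U_k$ are local invariants of $\Sigma$, while $U_{k+1}$ plays the role of Neumann data. The first variation of the renormalized area is~\cite{AM,MK,GNT}
\begin{equation}\label{eqn:variation}
 \dot{\mA}=-(k+1)\int_\Sigma\langle U_{k+1},\dot\Sigma\rangle .
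\end{equation}
We call $Y$ \defn{critical} if $U_{k+1}=0$. This implies that $\mA$ is stationary under all variations through minimal submanifolds. The converse holds when $Y$ is nondegenerate, meaning that it has no decaying Jacobi field. Totally geodesic submanifolds are critical.

Alexakis and Mazzeo~\cite{AM} proved that an embedded nondegenerate critical surface in $\bH^3$ with connected boundary is totally geodesic. Their maximum principle argument is special to curves in $S^2$. Gursky, Nguyen, and Tyrrell~\cite{GNT} recently took up the problem in higher codimension. They reached the same conclusion for critical surfaces in $\bH^n$ whose second fundamental form $L$ satisfies either $|L|^2<2$ or $\int|L|^2<2\epsilon_0$, for a small universal $\epsilon_0$. This leaves open whether the rigidity holds without smallness, and whether it holds when $k\geq4$.

Our main theorem answers both questions.

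\begin{theorem}\label{main-theorem}
Let $k\geq2$ be even and let $n>k$. There is an embedded critical minimal submanifold $Y^k\subset\bH^n$ with connected boundary which is not totally geodesic if and only if $(k,n)\neq(2,3)$.
\end{theorem}

The ``only if'' part is the argument of Alexakis and Mazzeo. The new content is the following more precise statement, from which the ``if'' part follows by including one hyperbolic space in another.

\begin{theorem}\label{examples}
There are embedded critical minimal submanifolds, real analytic up to the boundary, of the following kinds.
\begin{enumerate}
 \item For each integer $q\geq3$, a surface in $\bH^4$ whose boundary is a $(2,q)$ torus link. It is a M\"obius band if $q$ is odd and an annulus if $q$ is even.
 \item For each even $k\geq4$, a hypersurface in $\bH^{k+1}$ diffeomorphic to $S^1\times B^{k-1}$. If $k\in\{4,6\}$, there are infinitely many noncongruent ones. If $k\geq8$, the hypersurface is strictly stable, and hence nondegenerate.
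\end{enumerate}
\end{theorem}

Criticality is related to the Gauss--Bonnet formula of Case, Graham, Kuo, Tyrrell, and Waldron~\cite{CGKTW}, which builds on work of Chang, Qing, and Yang~\cite{CQY}. They realize $\mA$ as the total extrinsic $Q$-curvature of a compactification of $Y$, and they remove boundary terms by means of the reflection $r\mapsto-r$. In general $Y$ is symmetric under this reflection only through order $k$. Critical submanifolds are exactly those for which the symmetry holds to all orders. Their doubles $DY\subset S^n$ are then smooth closed submanifolds, and
\begin{equation}\label{eqn:total-Q}
 \int_{DY}Q\,dA=2(-1)^{k/2}(k-1)!\,\mA(Y).
\end{equation}
As a by-product of Theorem~\ref{examples} we obtain closed critical points of the Willmore energy and of its higher-dimensional analogue~\cite{GR}.

\begin{corollary}\label{willmore}
The doubles of the submanifolds in Theorem~\ref{examples} are embedded Willmore Klein bottles and tori in $S^4$, and embedded hypersurfaces $S^1\times S^{k-1}\subset S^{k+1}$ which are critical for the total extrinsic $Q$-curvature.
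\end{corollary}

Our second result shows that the rigidity which survives in higher codimension is topological.

\begin{theorem}\label{disks}
An immersed critical minimal surface $Y\subset\bH^n$ with $\chi(Y)>0$ is totally geodesic.
\end{theorem}

The hypothesis is sharp, since the surfaces in Theorem~\ref{examples} have $\chi=0$. Combining Theorem~\ref{disks} with the Gauss--Bonnet formula improves both rigidity theorems of~\cite{GNT}.

\begin{corollary}\label{gap}
A critical minimal surface in $\bH^n$ is totally geodesic if $|L|^2\leq2$ everywhere, or if $\int_Y|L|^2\,dA<4\pi$.
\end{corollary}

We do not prove that the examples with $k\leq6$ are nondegenerate; they satisfy directly the Neumann condition which nondegeneracy is used to deduce. We also do not know whether an orientable surface of positive genus with connected boundary can be critical.

Several of our tools are classical. The reduction to an ordinary differential equation is that of Hsiang and Lawson~\cite{HL}, and circle-invariant minimal annuli in $\bH^4$ were studied by Nguyen~\cite{Ng}. Barriers near a minimal cone go back to Bombieri, De Giorgi, and Giusti~\cite{BDG}, and oscillation about a cone was used by B\"ohm~\cite{Bo} to produce infinite families of Einstein metrics. The quartic differential in the proof of Theorem~\ref{disks} is used as in the theorem of Fraser and Schoen~\cite{FS} on free boundary disks. The closest earlier examples are the Willmore tori of Babich and Bobenko~\cite{BB}. These are assembled from minimal surfaces in $\bH^3$, but are only immersed.

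This paper is organized as follows:

In Section~\ref{sec:double} we relate criticality to the double and prove Equation~\eqref{eqn:total-Q}.

In Section~\ref{sec:rigidity} we prove the rigidity statements.

In Section~\ref{sec:invariant} we construct one-parameter families of invariant minimal submanifolds, whose Neumann data reduce to a single number $\beta$.

In Section~\ref{sec:existence} we show that $\beta$ changes sign along each family, and so prove Theorem~\ref{examples}.

In Appendix~\ref{sec:cylinder} we compute the sign of $\beta$ for a limiting cylinder.

\section{Extrinsic $Q$-curvature and the double}\label{sec:double}

\subsection{Asymptotics}\label{subsec:asymptotics}

Throughout, $k=2\ell$ is even and $Y^k$ is a compact connected manifold with nonempty boundary, smoothly immersed in the closed Poincar\'e ball. Its interior is minimal in $(\bH^n,g_+)$. It is transverse to the sphere at infinity, and its boundary $\Sigma$ is embedded in that sphere.

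We use two models. In the half-space model, $r$ is the height. In the ball model we write $|x|=e^{-s}$, so that
\begin{equation}\label{eqn:cylinder-model}
 g_+=\frac{ds^2+g_{S^{n-1}}}{\sinh^2s},\qquad r=2\tanh(s/2).
\end{equation}
In both models $r$ is a geodesic defining function, and $r\mapsto-r$ is the M\"obius reflection of $S^n$ in the sphere at infinity. The slice of $Y$ at height $r$ is the image of a section $U_r$ of $N\Sigma$ under the normal exponential map. The minimal submanifold equation for $U_r$ is invariant under $r\mapsto-r$. The Taylor series of a solution is even through order $k$, and it is determined by $\Sigma$ and $U_{k+1}$~\cite{GW,GR}.

The renormalized area is the constant term in the expansion of $\operatorname{Area}_Y\{r>\epsilon\}$. We recall how \eqref{eqn:variation} arises. Consider a variation through minimal submanifolds whose variation field $\xi$ is tangent to the level sets of $r$ near $\Sigma$. The derivative of $\operatorname{Area}_Y\{r>\epsilon\}$ is $\epsilon^{-k}\int_{r=\epsilon}\langle\xi,\mathsf n\rangle$, where the outward conormal $\mathsf n$ and the measure are those of $r^2g_+$. Through order $k$ the integrand is odd in $r$, apart from the term $-(k+1)r^k\langle\xi,U_{k+1}\rangle$.

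\subsection{The double}

Case, Graham, and Kuo~\cite{CGK} associate to a $k$-dimensional submanifold of a conformal manifold, and to a metric $h$ in the induced conformal class, a scalar $Q^h$ and an operator $P_k^h$. The integral of $Q^h$ over a closed submanifold is independent of $h$, and is a constant multiple of the energy of Graham and Reichert~\cite{GR}. For a surface in the unit sphere, $Q=1+|H|^2$, where $H$ is the mean curvature vector.

Let $DY$ be the union of $Y$ and its reflection in the sphere at infinity.

\begin{proposition}\label{doubling}
The submanifold $Y$ is critical if and only if $DY$ is smooth. In that case Equation~\eqref{eqn:total-Q} holds, and $DY$ is a critical point of $\int Q\,dA$.
\end{proposition}

\begin{proof}
Near $\Sigma$, the double is the graph of $U_{|r|}$. If it is smooth, then $U_{k+1}=0$. Conversely, if $U_{k+1}=0$, then the formal solutions $U_r$ and $U_{-r}$ have the same data. Hence $U_r$ is even to infinite order and $DY$ is smooth.

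Let $h_+$ be the metric induced by $g_+$, let $\rho$ be a geodesic defining function for $h_+$, and set $h=\rho^2h_+$. The eikonal equation for $\rho$ is invariant under the reflection, so $\rho/r$ is even to infinite order. Thus $h$ extends by reflection to a smooth metric in the conformal class of $DY$. Let $v=\log\rho+F$ be the scattering potential, which solves $-\Delta_{h_+}v=k-1$ with $F=0$ on $\Sigma$. It is shown in the proof of~\cite[Theorem~1.2]{CGKTW} that
\[
 Q^h+P_k^h(F)=0,\qquad \int_YP_k^h(F)\,dA=-(-1)^{\ell}(k-1)!\,\mA(Y).
\]
These two identities do not use the decomposition of $Q$ assumed in that theorem. Adding the contributions of the two halves of $DY$ gives \eqref{eqn:total-Q}.

Finally, the gradient of the Graham--Reichert energy is a local conformally invariant normal field which vanishes on minimal submanifolds of Einstein manifolds~\cite{GR}. It therefore vanishes on $DY\setminus\Sigma$, and by continuity on $DY$.
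\end{proof}

In particular, criticality is independent of the model, and Corollary~\ref{willmore} follows from Theorem~\ref{examples}.

\section{Proofs of the rigidity statements}\label{sec:rigidity}

In this section $k=2$, and we use a half-space model with $\infty\notin\Sigma$. If $\gamma(t)$ is an arclength parametrization of $\Sigma$ and $\kappa=\gamma''$, then $Y$ is parametrized near $\Sigma$ by
\begin{equation}\label{eqn:graph}
 X(t,r)=\gamma(t)+r\partial_r+\tfrac12r^2\kappa+r^3U_3+O(r^4).
\end{equation}
The restriction $f$ to $Y$ of a linear function on the hyperboloid satisfies $\Delta f=2f$, and $rf$ is a polynomial in the boundary coordinates and $r^2$. If this polynomial is nonnegative on $\Sigma$, then $f\geq-Cr$ by \eqref{eqn:graph}, and so $f\geq0$ by the maximum principle. In particular, if $\Sigma$ is a circle, then $Y$ is the totally geodesic disk which it bounds.

\begin{proof}[Proof of Theorem~\ref{disks}]
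Since $\chi(Y)>0$, the surface is a disk. Parametrize it conformally by $\{|z|\leq1\}$. The Codazzi equation and minimality imply that
\[
 \Phi=g_+\bigl(L(\partial_z,\partial_z),L(\partial_z,\partial_z)\bigr)\,dz^4
\]
is holomorphic in the interior. The normal-valued form $L$ is trace-free. By conformal invariance it equals the trace-free part $\tfss$ of the Euclidean second fundamental form. Equation~\eqref{eqn:graph} shows that $X_t,X_r$ are Euclidean orthonormal modulo $O(r^2)$, and that
\[
 \tfss(X_t,X_t)=-3rU_3+O(r^2),\qquad \tfss(X_t,X_r)=r\nabla^\perp_t\kappa+O(r^2),
\]
where $\nabla^\perp$ is the normal connection of $\Sigma$. Since $g_+$ is $r^{-2}$ times the Euclidean metric, $\Phi$ extends continuously to the boundary. Its value on the unit tangent of $\Sigma$ is
\[
 \tfrac14\bigl(9|U_3|^2-|\nabla_t^\perp\kappa|^2\pm6i\langle U_3,\nabla_t^\perp\kappa\rangle\bigr).
\]
This is real because $U_3=0$. Writing $\Phi=\varphi\,dz^4$, we see that the holomorphic function $z^4\varphi$ is real on $|z|=1$. It vanishes at the origin, so it vanishes identically. Hence $\nabla_t^\perp\kappa=0$, and $\Sigma$ is a circle.
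\end{proof}

\begin{proof}[Proof of Corollary~\ref{gap}]
Suppose that $|L|^2\leq2$. Then $|L(e,e)|\leq1$ for every unit vector $e$. Let $V=\cosh d(o,\cdot)$ for some $o\in\bH^n$. Its Hessian on $Y$ is $Vh_++\langle L,\nabla V\rangle$, which is positive definite because $|\nabla V|<V$. Since $V$ is proper, $Y$ is a disk.

Suppose instead that $\int|L|^2<4\pi$. Equation~\eqref{eqn:total-Q} and the Willmore inequality give $-2\mA=\int_{DY}(1+|H|^2)\geq4\pi$. The Gauss--Bonnet formula~\cite{AM,CGKTW} then gives
\[
 -2\pi\chi(Y)=\mA+\frac12\int_Y|L|^2\,dA<0 .
\]
In both cases Theorem~\ref{disks} applies.
\end{proof}

For completeness we give the argument of Alexakis and Mazzeo in the form needed for Theorem~\ref{main-theorem}.

\begin{proposition}[cf.\ \cite{AM}]\label{three}
A critical minimal surface in $\bH^3$ is totally geodesic.
\end{proposition}

\begin{proof}
Some component of $S^2\setminus\Sigma$ is a Jordan domain. By a theorem of Kneser~\cite{Kn}, it contains a round disk whose boundary osculates $\Sigma$ at a point $\gamma(t_0)$. Let $\Pi$ be the totally geodesic plane bounded by this circle. Let $f$ be a linear function which vanishes on $\Pi$, with sign chosen so that $rf\geq0$ on $\Sigma$. Then $f\geq0$ on $Y$. Both $Y$ and $\Pi$ have $U_3=0$, so \eqref{eqn:graph} gives $f(X(t_0,r))=O(r^3)$.

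On the other hand, $\Delta r^a=r^a\bigl(a(a+1)|\nabla\log r|^2-2a\bigr)$ and $|\nabla\log r|^2=1+O(r^2)$. Hence $(\Delta-2)(r^2+r^3)>0$ for small $r$. If $f\not\equiv0$, then $f>0$, and the maximum principle gives $f\geq c(r^2+r^3)$ near $\Sigma$ for some $c>0$. This is a contradiction, so $Y\subset\Pi$.
\end{proof}

\section{Invariant minimal submanifolds}\label{sec:invariant}

\subsection{Reduction to a profile curve}

Set $d=k-2$. For $0<\theta<\pi/2$ we define submanifolds $\Sigma_\theta\subset S^{n-1}$, with volume proportional to $w(\theta)$, as follows.
\begin{itemize}
 \item If $k=2$, then $n=4$, we fix an integer $q\geq3$, and
 \[
  \Sigma_\theta=\{(e^{2i\varphi}\cos\theta,\pm e^{iq\varphi}\sin\theta):\varphi\in\bR\},\qquad w^2=4\cos^2\theta+q^2\sin^2\theta .
 \]
 \item If $k\geq4$, then $n=k+1$ and
 \[
  \Sigma_\theta=S^1(\cos\theta)\times S^{d}(\sin\theta),\qquad w=\cos\theta\sin^d\theta .
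 \]
\end{itemize}
In the first case $\Sigma_\theta$ is a $(2,q)$ torus link. Set $\mathsf h=w'/w$. In both cases $\mathsf h-d/\theta$ is odd and analytic near $0$, and $w$ has a unique maximum $\theta_*$ on $[0,\pi/2]$. Define $\nu^2$ by $-\mathsf h'(\theta_*)=\ell^2-\nu^2$. Then
\begin{equation}\label{eqn:data}
\begin{aligned}
 \mathsf h&=(q^2-4)w^{-2}\sin\theta\cos\theta,& \theta_*&=\pi/2,& \nu^2&=4/q^2,&&\text{if $k=2$},\\
 \mathsf h&=d\cot\theta-\tan\theta,& \tan^2\theta_*&=d,& \nu^2&=(\ell-2)^2-2,&&\text{if $k\geq4$}.
\end{aligned}
\end{equation}

In the coordinates \eqref{eqn:cylinder-model}, consider the union of the slices $\{s\}\times\Sigma_{\theta(s)}$. Its mean curvature vector lies in the span of $\partial_s$ and $\partial_\theta$. This follows from invariance under $O(2)\times O(k-1)$ when $k\geq4$, and from invariance under the circle action and complex conjugation when $k=2$. The union is therefore minimal if and only if $\theta$ is critical for $\int w(\theta)\sqrt{1+\theta'^2}\,\sinh^{-k}s\,ds$; that is,
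\begin{equation}\label{eqn:ode}
 \theta''=(1+\theta'^2)\bigl(k\theta'\coth s+\mathsf h(\theta)\bigr).
\end{equation}
If the profile curve is instead written as $s=S(\theta)$, the equation is
\begin{equation}\label{eqn:axis}
 S''=-(1+S'^2)\bigl(k\coth S+\mathsf h(\theta)S'\bigr).
\end{equation}

\subsection{The singular points}

Equation~\eqref{eqn:ode} near $s=0$ and Equation~\eqref{eqn:axis} near $\theta=0$ both have the form
\begin{equation}\label{eqn:fuchs}
 xf''=cf'+xG_1(x,f,f')+(f')^3G_2(x,f,f'),
\end{equation}
with $c=k$ and $c=-d$, respectively. Here $G_1$ and $G_2$ are analytic and are invariant under $(x,f')\mapsto(-x,-f')$. We allow them to depend analytically on a parameter.

\begin{lemma}\label{fuchs}
Consider solutions of \eqref{eqn:fuchs} with $f(0)=\alpha$ and $f'(0)=0$.
\begin{enumerate}
 \item If $c\leq0$, there is a unique analytic solution, and it is even.
 \item If $c=k$, then for each $\beta$ there is a unique analytic solution whose $x^{k+1}$ coefficient is $\beta$. It has no odd terms of lower order, and it is even if and only if $\beta=0$. Every solution on $(0,\delta)$ with $f\to\alpha$ and $f'=O(x)$ is one of these.
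\end{enumerate}
These solutions depend analytically on $\alpha$, $\beta$, and the parameter.
\end{lemma}

\begin{proof}
For $f=\sum f_jx^j$, the equation expresses $j(j-1-c)f_j$ in terms of earlier coefficients. If $j$ is odd and the earlier odd coefficients vanish, then this expression vanishes by parity. This proves the assertions for formal series. Subtract a Taylor polynomial of degree $N>k+1$. The derivative $z$ of the remainder solves an equation $xz'-cz=R$, or equivalently $z=x^c\int_0^x\xi^{-c-1}R\,d\xi$. The right side defines a contraction on the holomorphic functions on a small disk which vanish to order $N$, locally uniformly in the data. This gives convergence and analytic dependence.

Let $c=k$, and take two solutions on $(0,\delta)$ with the same limit $\alpha$ and with derivatives $O(x)$. The difference $\psi$ of their derivatives satisfies
\[
 |(x^{-k}\psi)'|\leq Cx^{1-k}\sup_{(0,x]}|\psi| .
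\]
Integration improves $\psi=O(x)$ successively to $O(x^3),\dotsc,O(x^{k-1})$, and then shows that $x^{-k}\psi$ has a limit. If this limit is zero, the same inequality gives $\sup_{(0,x]}\xi^{-k}|\psi|\leq Cx^2\sup_{(0,x]}\xi^{-k}|\psi|$, and so $\psi=0$. We can make the limit zero by taking one of the two solutions to be analytic with a suitable $\beta$.
\end{proof}

In case (2), the derivatives of the solution with respect to $\alpha$ and $\beta$ are independent solutions of the linearized equation. By the inverse function theorem, $(\alpha,\beta)$ is thus locally an analytic function of the parameter and of the Cauchy data at any positive $x$. Its differential in the Cauchy data is computed from the linearized equation.

\subsection{A one-parameter family}

For $\sigma>0$, let $S$ be the even solution of \eqref{eqn:axis} with $S(0)=\sigma$. Then
\begin{equation}\label{eqn:start}
 S''(0)=-\frac{k\coth\sigma}{d+1}<0 .
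\end{equation}
Inverting $S$ on $\theta>0$ gives a solution $\theta_\sigma$ of \eqref{eqn:ode} for $s$ slightly less than $\sigma$. When $k\neq4,6$, define
\[
 B(\theta)=\cot\theta\quad\text{if $k=2$},\qquad B(\theta)=\tfrac2k\mathsf h(\theta)\quad\text{if $k\geq8$}.
\]

\begin{lemma}\label{global}
The solution $\theta_\sigma$ exists on $(0,\sigma)$, takes values in $(0,\pi/2)$, and extends analytically to $s=0$ with $\theta_\sigma(0)\in(0,\pi/2)$ and $\theta_\sigma'(0)=0$. If $k\neq4,6$, then on $(0,\sigma)$,
\begin{equation}\label{eqn:barrier}
 \theta_\sigma<\theta_*,\qquad 0<-\theta_\sigma'<B(\theta_\sigma).
\end{equation}
\end{lemma}

\begin{proof}
Let a dot denote differentiation with respect to $\tau=\sigma-s$. Then $\ddot\theta=(1+\dot\theta^2)(\mathsf h-k\dot\theta\coth s)$, and
\begin{equation}\label{eqn:energy}
 E=\frac{w(\theta)}{\sqrt{1+\dot\theta^2}}\quad\text{satisfies}\quad \frac{\dot E}{E}=k\dot\theta^2\coth s\geq0 .
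\end{equation}
Since $w$ is bounded, $\dot\theta$ stays bounded after any positive time. If $k\geq4$, the inequality $w\geq E$ also keeps $\theta$ in a compact subset of $(0,\pi/2)$. If $k=2$, then $\mathsf h$ is smooth on $\bR$. In both cases the solution exists on $(0,\sigma)$.

Suppose that $k\neq4,6$. Equation~\eqref{eqn:start} shows that \eqref{eqn:barrier} holds for small $\tau$. While it holds, $\theta_*-\theta$ decays at most exponentially, because $B$ vanishes linearly at $\theta_*$. So $\theta$ does not reach $\theta_*$, even as $s\to0$. At a point with $\dot\theta=0$ we would have $\ddot\theta=\mathsf h>0$. At a point with $\dot\theta=B$ we would have $\ddot\theta<(1+B^2)(\mathsf h-kB)$. Hence \eqref{eqn:barrier} persists provided that
\[
 (1+B^2)(\mathsf h-kB)\leq BB'\quad\text{on $(0,\theta_*)$}.
\]
For $k=2$ this follows from $\mathsf h<\cot\theta$. For $k\geq8$ it is equivalent to $k^2/4+\mathsf h^2+\mathsf h'\geq0$. This holds because $\cot^2\theta>1/d$, so that
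\[
 \mathsf h^2+\mathsf h'=(d^2-d)\cot^2\theta-3d-1\geq-2(k-1)>-k^2/4 .
\]

Finally, let $|\mathsf h(\theta_\sigma)|\leq C$ near $s=0$. Wherever $|\theta'|>Cs$, Equation~\eqref{eqn:ode} gives $s|\theta'|'\geq k|\theta'|-Cs>|\theta'|$, so that $|\theta'|/s$ is increasing in $s$. Hence $\theta'=O(s)$ as $s\to0$, and Lemma~\ref{fuchs} applies.
\end{proof}

Let $Y_\sigma$ be the closure of the union of the slices $\{s\}\times\Sigma_{\theta_\sigma(s)}$ for $0<s<\sigma$. It is embedded, since distinct slices are disjoint. It is analytic along the circle $\{s=\sigma,\ \theta=0\}$, since $S$ is even. For $k\geq4$ it is diffeomorphic to $S^1\times B^{k-1}$. For $k=2$, a neighborhood of this circle is parametrized by
\[
 (\theta,\varphi)\mapsto\bigl(S(\theta),\,e^{2i\varphi}\cos\theta,\,e^{iq\varphi}\sin\theta\bigr),\qquad|\theta|<\delta,
\]
with $(\theta,\varphi+\pi)$ identified with $((-1)^q\theta,\varphi)$. So $Y_\sigma$ is a M\"obius band for odd $q$ and an annulus for even $q$. In no case is it totally geodesic.

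Let $\beta(\sigma)$ be the $s^{k+1}$ coefficient of $\theta_\sigma$. It is continuous in $\sigma$. The $\theta$-lines are geodesics of the sphere normal to $\partial Y_\sigma$, and $s=r+O(r^3)$ is odd in $r$. Therefore $U_{k+1}=\beta(\sigma)\partial_\theta$. Thus $Y_\sigma$ is critical exactly when $\beta(\sigma)=0$, or equivalently when its profile continues evenly across $s=0$.

\section{Proofs of Theorems~\ref{main-theorem} and~\ref{examples}}\label{sec:existence}

We determine the sign of $\beta$ at the two ends of the family. For small $\sigma$, the submanifold $Y_\sigma$ is a thin tube about a circle at infinity.

\begin{lemma}\label{small}
If $k\neq4,6$, then $(-1)^\ell\beta(\sigma)>0$ for all small $\sigma$.
\end{lemma}

\begin{proof}
The function $\sigma^{-1}\theta_\sigma(\sigma s)$ solves \eqref{eqn:ode} with $\coth s$ and $\mathsf h(\theta)$ replaced by $\sigma\coth(\sigma s)$ and $\sigma\mathsf h(\sigma\theta)$. It meets $\theta=0$ at $s=1$, and its $s^{k+1}$ coefficient is $\sigma^k\beta(\sigma)$. The rescaled equation depends analytically on $\sigma$, and at $\sigma=0$ it is
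\begin{equation}\label{eqn:limit}
 \theta''=(1+\theta'^2)\Bigl(\frac{k\theta'}{s}+\frac d\theta\Bigr).
\end{equation}
By Lemma~\ref{fuchs} and the paragraph following it, $\sigma^k\beta(\sigma)$ converges to the corresponding coefficient for \eqref{eqn:limit}. Proposition~\ref{cylinder} gives its sign.
\end{proof}

For large $\sigma$ the profile approaches the constant solution $\theta_*$. The linearization of \eqref{eqn:ode} there is
\begin{equation}\label{eqn:linear}
 \phi''-k\phi'\coth s+(\ell^2-\nu^2)\phi=0 .
\end{equation}
We write $\beta[\phi]$ for the $s^{k+1}$ coefficient of a solution. By \eqref{eqn:data}, we may take $0<\nu<1$ if $k=2$ and $\ell-3<\nu<\ell-2$ if $k\geq8$. If $k\in\{4,6\}$, then $\nu^2<0$.

\begin{lemma}\label{linear}
Let $k\neq4,6$. If $\phi$ is a nonzero nonnegative solution of \eqref{eqn:linear} with $\phi=O(e^{\ell s})$ as $s\to\infty$, then $(-1)^\ell\beta[\phi]>0$.
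\end{lemma}

\begin{proof}
The substitution $\phi=\chi\sinh^\ell s$ turns \eqref{eqn:linear} into the case $j=\ell$ of
\[
 \chi''=\bigl(\nu^2+j(j+1)\sinh^{-2}s\bigr)\chi .
\]
The operator $A_j=j\coth s-\partial_s$ takes solutions at level $j-1$ to solutions at level $j$, and on them $(j\coth s+\partial_s)A_j=j^2-\nu^2$. The solutions $\phi_\pm=\sinh^\ell s\,A_\ell\dotsm A_1e^{\pm\nu s}$ are asymptotic to $2^{-\ell}\prod_j(j\mp\nu)\,e^{(\ell\pm\nu)s}$. Since $\nu$ is not an integer, $\phi$ is a positive multiple of $\phi_-$.

The odd part of $\phi_-$ is $-\sinh^\ell s\,A_\ell\dotsm A_1\sinh\nu s$. By induction and parity, $A_j\dotsm A_1\sinh\nu s=c_js^{j+1}+O(s^{j+3})$. Here $c_0=\nu$, and applying $j\coth s+\partial_s$ gives $(2j+1)c_j=(j^2-\nu^2)c_{j-1}$. Therefore
\[
 \beta[\phi_-]=-\nu\prod_{j=1}^\ell\frac{j^2-\nu^2}{2j+1}.
\]
No factor of the product is negative if $k=2$, and exactly $\ell-3$ are negative if $k\geq8$.
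\end{proof}

\begin{lemma}\label{large}
If $k\neq4,6$, then $(-1)^\ell\beta(\sigma)<0$ for some arbitrarily large $\sigma$. If $k\in\{4,6\}$, then $\beta(\sigma)$ takes both signs for arbitrarily large $\sigma$.
\end{lemma}

\begin{proof}
\underline{Step 1: Convergence to $\theta_*$}.
As a function of $\tau=\sigma-s$, the coefficient $\coth s$ depends analytically on $e^{-2\sigma}$. So as $\sigma\to\infty$, the solutions converge on compact $\tau$-intervals to a solution of the autonomous equation with $\coth s$ replaced by $1$. By \eqref{eqn:energy} and LaSalle's principle, this solution tends to an equilibrium. For $k\geq4$ the only equilibrium is $\theta_*$. For $k=2$ the solution is positive, nondecreasing, and at most $\pi/2$ by \eqref{eqn:barrier}, so it again tends to $\theta_*$. Hence $E\to w(\theta_*)$ along it.

Now $E$ is nondecreasing along $\theta_\sigma$ as well, and $\theta_*$ is the unique maximum of $w$. Consequently, for each $\eta>0$ there is a $T$ such that, for all large $\sigma$,
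\begin{equation}\label{eqn:close}
 |\theta_\sigma-\theta_*|+|\theta_\sigma'|<\eta\quad\text{on $(0,\sigma-T]$}.
\end{equation}
Let $\epsilon_\sigma$ be the length of the vector $(\theta_*-\theta_\sigma(1),\theta_\sigma'(1))$. It is nonzero and tends to zero. Along any sequence $\sigma\to\infty$ for which the direction of this vector converges,
\begin{equation}\label{eqn:blowup}
 \frac{\theta_*-\theta_\sigma}{\epsilon_\sigma}\to\phi\ \text{ in $C^1_{\mathrm{loc}}(0,\infty)$},\qquad \frac{\beta(\sigma)}{\epsilon_\sigma}\to-\beta[\phi],
\end{equation}
where $\phi$ is a nonzero solution of \eqref{eqn:linear}.

\underline{Step 2: The case $k\neq4,6$}.
Passing to the limit in \eqref{eqn:barrier} gives $\phi\geq0$ and $\phi'\leq-B'(\theta_*)\phi$. The constant $-B'(\theta_*)$ equals $1$ if $k=2$ and $4(k-1)/k$ if $k\geq8$, so it is at most $\ell$. Now apply Lemma~\ref{linear} and \eqref{eqn:blowup}.

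\underline{Step 3: The case $k\in\{4,6\}$}.
Let $\Theta(s,\sigma)$ be the continuous polar angle of $(\theta_\sigma-\theta_*,\theta_\sigma')$ which tends to $-\pi/2$ as $s\to\sigma$. Equation~\eqref{eqn:ode} gives
\[
 \partial_s\Theta=-\sin^2\Theta+p_1\sin\Theta\cos\Theta-p_2\cos^2\Theta,
\]
where $p_1=k(1+\theta'^2)\coth s$ and $p_2=(1+\theta'^2)\mathsf h(\theta)/(\theta_*-\theta)$. By \eqref{eqn:close}, the pair $(p_1,p_2)$ is as close as we wish to $(k,2k-2)$ on $[s_1,\sigma-T]$, for suitable fixed $s_1$ and $T$. Since $k^2<8(k-1)$, we have $\partial_s\Theta\leq-c<0$ there. Moreover, $\partial_s\Theta=-1$ wherever $\cos\Theta=0$. So on the two remaining intervals, $\Theta$ loses at most $\pi$ each as $s$ decreases.

Thus the continuous function $\Theta(1,\sigma)$ tends to $+\infty$ with $\sigma$. Every direction is therefore attained for arbitrarily large $\sigma$. We may then choose the sequence in \eqref{eqn:blowup} so that $\beta[\phi]$ has either sign.
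\end{proof}

\begin{proof}[Proof of Theorem~\ref{examples}]
If $k\neq4,6$, then $\beta$ has a zero by Lemmas~\ref{small} and~\ref{large}. If $k\in\{4,6\}$, then it has arbitrarily large zeros by Lemma~\ref{large}. At each zero, $Y_\sigma$ is critical, and it has the stated topology by Section~\ref{sec:invariant}.

Along the circle $\{s=\sigma\}$, the hypersurface $Y_\sigma$ has a principal curvature of absolute value $\cosh\sigma$. Each $Y_\sigma$ has bounded curvature, so for $k\in\{4,6\}$ infinitely many of the examples are noncongruent.

Let $k\geq8$, let $N$ be a unit normal of $Y_\sigma$, and let $V=\cosh d(0,\cdot)$. Since $V$ is linear on the hyperboloid, $f=\langle\nabla V,N\rangle$ satisfies $\Delta f+|L|^2f=0$. It does not vanish, because $\theta_\sigma'\neq0$ by \eqref{eqn:barrier} and $N$ is radial at $s=\sigma$. Hence $-\Delta-|L|^2\geq0$, and the Jacobi operator $-\Delta-|L|^2+k$ is bounded below by $k$.
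\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-theorem}]
The case $(k,n)=(2,3)$ is Proposition~\ref{three}. Otherwise take the example of Theorem~\ref{examples}, with $q=3$ if $k=2$. Its boundary is connected. It remains minimal and critical under a totally geodesic inclusion into $\bH^n$.
\end{proof}

\appendix
\section{The Neumann data of the cylinder}\label{sec:cylinder}

Let $\theta$ be the solution of \eqref{eqn:limit} which meets $\theta=0$ orthogonally at $s=1$. It describes a minimal hypersurface with boundary $S^{k-2}\times\bR$. As $s$ decreases, $-\theta'$ stays positive, and it decreases whenever it exceeds $ds/(k\theta)$. So, as in Lemma~\ref{global}, $\theta$ extends analytically to $s=0$. Let $\alpha=\theta(0)>0$, and let $\beta$ be its $s^{k+1}$ coefficient.

\begin{proposition}\label{cylinder}
If $k=2$ or $k\geq8$, then $(-1)^\ell\beta>0$.
\end{proposition}

\begin{proof}
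If $k=2$, then $\theta'=-s^2(1-s^4)^{-1/2}$ and $\beta=-1/3$. Let $k\geq8$ and set $m=k-1\geq7$. We show that a suitable function has positive Taylor coefficients at $s=1$, and read off the sign of $\beta$ from its singularity at $s=0$.

\underline{Step 1: A comparison sequence}.
Define $b_1=1$ and $(2j+2+m)b_{j+1}=2jb_j$, so that $b_j\asymp j^{-\ell-1/2}$. Set
\[
 C_j=\sum_{i=1}^{j-1}b_ib_{j-i},\qquad g_j=\frac{C_j}{(2j+m)b_j},\qquad K=\frac{m+6}2 .
\]
We claim that
\begin{equation}\label{eqn:g}
 C_j\leq Kb_j,\qquad g_j\leq\frac12,\qquad\sum_{j\geq2}\frac{g_j}j\leq\frac{67}{72}.
\end{equation}
Symmetrizing the sums gives $jC_j=\sum2ib_ib_{j-i}=(j+1+m)C_{j+1}-(m+2)b_j$. Equivalently,
\begin{equation}\label{eqn:g-recursion}
 2(j+1+m)g_{j+1}=(2j+m)g_j+\frac{m+2}j .
\end{equation}
Thus $g_1=0$ and $g_2=g_3=1/2$, and the first bound holds for $j\leq3$. By \eqref{eqn:g-recursion} it passes from $j$ to $j+1$ whenever $(2j+2+m)(m+2)\leq jmK$. For $j\geq3$ this follows from $m^2-2m-32\geq0$. The second bound follows from the first. For the third, divide \eqref{eqn:g-recursion} by $(m+2)(j+1)$ and sum to obtain
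\[
 \sum_{j\geq2}\Bigl(\frac1j+\frac{m-2}{(m+2)j(j+1)}\Bigr)g_j\leq1 .
\]
The terms $j=2,3$ of the second summand contribute at least $\frac59\cdot\frac18$.

\underline{Step 2: The recursion}.
Set $x=s^2$, $y=\theta^2$, and $u=-y_x$. Equation~\eqref{eqn:limit} becomes
\[
 2xyu_x=y(mu-d)+xu^2(ku-m).
\]
Let $t=1-x$. Then $y$ is analytic in $t\in[0,1)$, and $u=m/k$ at $t=0$. Write $u=\frac mk(1-\omega)$ with $\omega=\sum_{j\geq1}\omega_jt^j$. Then $y=\frac mkt(1-\bar\omega)$, where $\bar\omega=\sum\omega_jt^j/(j+1)$. The equation reads
\[
 2t\omega_t+m\omega=t\Omega+m\eta\omega,
\]
where
\[
 \Omega=\frac{m^{-1}-m\omega}{1-t},\qquad
 \eta=1-\frac{(1-\omega)^2}{1-\bar\omega}=2\omega-\bar\omega-\frac{(\omega-\bar\omega)^2}{1-\bar\omega}.
\]
Denote Taylor coefficients by subscripts, and set $e_j=(\eta\omega)_j$. Then
\[
 (2j+m)\omega_j=\Omega_{j-1}+me_j,\qquad\Omega_j=\Omega_{j-1}-m\omega_j,\qquad\omega_1=\frac1{m(m+2)}.
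\]
Define $\mu_j$, $\lambda_j$, and $D_j$ by
\[
 \omega_j=\omega_1b_j\mu_j,\qquad\Omega_{j-1}=(2j+m)\omega_1b_j\lambda_{j-1},\qquad me_j=(2j+m)\omega_1b_jD_j .
\]
Then $\mu_1=\lambda_1=1$ and
\begin{equation}\label{eqn:lambda}
 \mu_j=\lambda_{j-1}+D_j,\qquad\lambda_j=\lambda_{j-1}-\frac m{2j}D_j .
\end{equation}

\underline{Step 3: Positivity}.
Set $M=m/(m-1)$. We show by induction that $\frac17\leq\mu_j\leq M$ and $\frac17\leq\lambda_j\leq1$, and that for $j\geq2$,
\begin{equation}\label{eqn:D}
 0\leq D_j\leq\frac{M^2}{m+2}\Bigl(2g_j-\frac1{4(j-1)}\Bigr).
\end{equation}
Assume these bounds for all indices less than $j$. Note that $M\omega_1K\leq\frac{13}{108}<\frac18$ and $M\leq\frac76$. For $i<j$, expanding $(1-\bar\omega)^{-1}$ in a geometric series and using \eqref{eqn:g} gives
\[
 0\leq\Bigl(\frac{(\omega-\bar\omega)^2}{1-\bar\omega}\Bigr)_i
 \leq\frac{M^2\omega_1^2Kb_i}{1-M\omega_1K/2}
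 \leq\frac7{45}\omega_1b_i\leq\frac32\omega_i .
\]
Hence $0\leq\eta_i\leq\bigl(2-\frac1{i+1}\bigr)\omega_i$, and so
\[
 0\leq e_j\leq M^2\omega_1^2\bigl(2C_j-\tfrac12b_{j-1}\bigr).
\]
Since $(2j+m)b_j=2(j-1)b_{j-1}$, this is \eqref{eqn:D}. Equations~\eqref{eqn:g} and~\eqref{eqn:lambda} now give $\frac17\leq\mu_j\leq1+M^2/(m+2)\leq M$. They also give
\[
 0\leq1-\lambda_j\leq\frac{mM^2}{m+2}\sum_{i\geq2}\Bigl(\frac{g_i}i-\frac1{8i(i-1)}\Bigr)
 \leq\frac{343}{324}\Bigl(\frac{67}{72}-\frac18\Bigr)<\frac67 ,
\]
where the terms of the sum are positive because $C_i\geq b_{i-1}$. This completes the induction.

\underline{Step 4: The sign}.
Step~3 shows that $\omega_j$ is positive and comparable to $j^{-\ell-1/2}$. So the series represents $\omega$ on $[0,1)$, and $\partial_t^\ell\omega\to+\infty$ as $t\to1$. On the other hand, $y=y_1(x)+x^{\ell+1/2}y_2(x)$ near $x=0$, where $y_1$ and $y_2$ are analytic and $y_2(0)=2\alpha\beta$. Since $\omega=1+\frac kmy_x$, there is a constant $c>0$ such that
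\[
 \partial_t^\ell\omega=(-1)^\ell c\,\alpha\beta\,x^{-1/2}+O(1).
\]
Therefore $(-1)^\ell\beta>0$.
\end{proof}

\end{document}
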